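\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PPAD}{\textup{\textsf{PPAD}}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of Existence and $\PPAD$-Completeness of\\
Quasi-strict Equilibria in Bimatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Nash equilibrium is quasi-strict if the support of each player's strategy
equals that player's set of pure best responses. Such an equilibrium exists in
every bimatrix game by a theorem of Norde, and Hansen and Nie recently proved
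that finding one is $\PPAD$-complete.

We derive both theorems from one elementary argument. Each pure strategy is
given a weight inversely proportional to its regret plus a small constant.
Sorting the weights and regrets at an approximate fixed point of this rule
reveals the supports of an exact quasi-strict equilibrium, which is then found
by solving two systems of linear equations.
\end{abstract}

\section{Introduction}

In a Nash equilibrium~\cite{Nas51}, only best responses receive positive
probability. Harsanyi~\cite{Har73a} singled out the equilibria in which the
converse also holds, and these are now called \emph{quasi-strict}. With three
players there may be none~\cite{vD91}, but Norde~\cite{Nor99} showed that with
two players there is always one. The difficulty is that quasi-strictness
involves strict inequalities, which are lost in the limit when the game is
perturbed and the perturbation is sent to zero.

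On the computational side, finding a Nash equilibrium of a bimatrix game is
complete for Papadimitriou's class $\PPAD$~\cite{Pap94,DGP09,CDT09}. The main
result of Hansen and Nie~\cite{HN26} is that asking for a quasi-strict
equilibrium makes the problem no harder.

\begin{restatable}[Hansen and Nie]{theorem}{main}
\label{thm:main}
Given matrices $A,B\in\QQ^{m\times n}$, the problem of finding an exact rational
quasi-strict Nash equilibrium of the game $(A,B)$ is $\PPAD$-complete.
\end{restatable}

Their proof triangulates the best-response complexes of the two players, builds
a self-map out of four simplicial maps, and reads off an equilibrium from the
nested supports and best-response sets at a fixed point. For membership in
$\PPAD$, they choose the vertices of the triangulations by linear programming
and locate points by a recursive procedure that may only ask linear comparison
queries. This lets them apply the theorem of Etessami and
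Yannakakis~\cite{EY10} on exact fixed points of piecewise linear maps.

We prove Theorem~\ref{thm:main} without any of these constructions. Our map is a
one-line formula on the unit cube. Its fixed points solve $u_kv_k=\eps$ for all
$k$, where $u$ lists the weights of player~1 and the regrets of player~2, and
$v$ lists the regrets of player~1 and the weights of player~2, all regrets being
increased by $\eps$. If $\eps$ is small, the sorted coordinates of $u$ must
somewhere jump by a large factor. The coordinates of $v$ are proportional to
their reciprocals, so they have the same jump with the two sides exchanged. In
each vector we round the coordinates below the jump to zero, keeping the others
positive. The two roundings do not interfere, since $u$ is determined by
player~1's weights alone and $v$ by player~2's. The rounded vectors have
complementary supports, and this is what quasi-strictness requires.

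The argument tolerates constant factors in the equations $u_kv_k=\eps$.
Membership therefore needs only the standard fact that approximate Brouwer fixed
points can be found in $\PPAD$. The second result of~\cite{HN26}, on games with
three or more players, is independent of Theorem~\ref{thm:main} and is not
treated here.

\subsection{Related work}

Besides the proofs in~\cite{Nor99,HN26}, Norde's theorem has a proof from
Kakutani's fixed point theorem, due to Fujimoto, Karunathilake, and
Ranade~\cite{FKR18,FKR19}. For zero-sum games it amounts to strict
complementarity in linear programming~\cite{GT56}, and in that case Brandt and
Fischer~\cite{BF08} find a quasi-strict equilibrium in polynomial time.

Our ingredients are borrowed, mostly from interior-point methods. The equations
$u_kv_k=\eps$ are those of the central path~\cite{Meg89}. In game theory they
appear, with a different normalization, in Harsanyi's logarithmic
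games~\cite{Har73b}, and weights inversely proportional to a shifted regret were
used in learning by Abe and Long~\cite{AL99}. In linear programming, the central
path leads to a strictly complementary solution~\cite{GY93}, which can be
reached exactly by a final rounding step~\cite{MY93}. Splitting the coordinates
at large ratios is the layering idea of Vavasis and Ye~\cite{VY96}, and our
Lemma~\ref{lem:round} is a simple error bound of Hoffman's type~\cite{Hof52}.
The sets obtained by cutting the sorted list play the role of the nested
supports in~\cite{HN26}. What we add is the observation that in a bimatrix game
one large gap suffices to round the two players separately, even when the limit
of the perturbed solutions is not quasi-strict.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $\one$ for an all-ones vector. The support of
$z\ge0$ is $\supp(z)=\{i:z_i>0\}$. For a vector, $\|\cdot\|$ is the maximum
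norm. For a matrix it is the induced norm, the largest sum of absolute values in
a row. The submatrix of $G$ with rows $R$ and columns $Q$ is $G_{R,Q}$, and
$G_R$ consists of the entire rows in $R$.

\begin{definition}[Quasi-strict Nash equilibrium]
Let $(A,B)$ be a bimatrix game with $A,B\in\RR^{m\times n}$. For $x\in\RR^m$ and
$y\in\RR^n$, put
\[
  BR_1(y)=\argmax_{i\in[m]}\,(Ay)_i,\qquad
  BR_2(x)=\argmax_{j\in[n]}\,(B^\top x)_j .
\]
A pair of probability vectors $(x,y)$ is a Nash equilibrium if
$\supp(x)\subseteq BR_1(y)$ and $\supp(y)\subseteq BR_2(x)$. It is quasi-strict
if both inclusions are equalities.
\end{definition}

Multiplying $x$, $y$, $A$ or $B$ by a positive number changes neither supports
nor best responses. We may thus work with nonnegative weight vectors and
normalize at the end.

\begin{example}
\label{ex:game}
Let $A=B=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. The
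equilibrium in which both players choose their first strategy is not
quasi-strict, as the second strategy is also a best response. The quasi-strict
equilibria are the profiles in which one player chooses the first strategy and
the other mixes with full support.
\end{example}

A search problem is in $\PPAD$ if it reduces in polynomial time to
\textsc{End-of-Line}~\cite{Pap94}. A reduction maps instances to instances and
maps every solution back to a solution, and reductions compose. Apart from
Brouwer's theorem and the polynomial running time of Gaussian
elimination~\cite[Chapter~3]{Sch86}, we rely on two results. The first is the
$\PPAD$-hardness of finding a Nash equilibrium of a rational bimatrix
game~\cite{CDT09}. The second is the following special case
of~\cite[Proposition~2.2]{EY10}, which rests on Scarf's algorithm; see
also~\cite{Pap94,Yan08}.

\begin{theorem}[Approximate fixed points]
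\label{thm:brouwer}
Suppose that each instance $\Gamma$ specifies a map
$F_\Gamma\colon[0,1]^d\to[0,1]^d$, with $d$ computable in polynomial time and
polynomially bounded in $|\Gamma|$. Suppose that $F_\Gamma(z)$ is rational and
computable in polynomial time from $\Gamma$ and a rational $z$, and that
$F_\Gamma$ has Lipschitz constant at most $2^{p(|\Gamma|)}$ for a fixed
polynomial $p$. Then the following problem is in $\PPAD$: given $\Gamma$ and a
rational $\delta>0$ in binary, find a rational $z\in[0,1]^d$ of polynomial size
with $\|F_\Gamma(z)-z\|\le\delta$.
\end{theorem}

\section{Existence of quasi-strict equilibria}

We begin with the rounding step. For a real matrix $G$ with $d$ rows, let
$\kappa(G)$ be the maximum of $1$ and the finitely many numbers
$\|G_{[d],Q}\,(G_{R,Q})^{-1}\|$, where $G_{R,Q}$ ranges over the nonsingular
square submatrices with $R\neq[d]$.

\begin{lemma}[Rounding]
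\label{lem:round}
Let $u=Gz\ge0$ and $K\ge\kappa(G)$. Let $S$ be a nonempty proper subset of $[d]$
such that $u_k>Ku_\ell$ for all $k\in S$ and $\ell\notin S$. Then there is a
vector $z'$ with $Gz'\ge0$ and $\supp(Gz')=S$.
\end{lemma}

\begin{proof}
Put $T=[d]\setminus S$ and $\theta=\max_{\ell\in T}u_\ell$. If $G_T=0$, take
$z'=z$. Otherwise choose a nonsingular submatrix $G_{R,Q}$ of $G_T$ whose order
is the rank of $G_T$. Let $h_Q=(G_{R,Q})^{-1}u_R$, let $h$ be zero outside $Q$,
and put $z'=z-h$. Then $G_Rz'=0$. The rows of $G_R$ span those of $G_T$, so
$G_Tz'=0$. Moreover $\|Gh\|\le K\|u_R\|\le K\theta$, and hence
$(Gz')_k\ge u_k-K\theta>0$ for all $k\in S$.
\end{proof}

Now fix a game $(A,B)$ and let $d=m+n$. Define matrices $G$ and $H$, each with
$d$ rows, by
\[
  G\binom{x}{\beta}=\binom{x}{\beta\one-B^\top x},\qquad
  H\binom{y}{\alpha}=\binom{\alpha\one-Ay}{y},
\]
where $\alpha$ and $\beta$ are scalars. Fix any
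$K\ge\max\{\kappa(G),\kappa(H)\}$ and set $\eps=(3K)^{-d}$. For
$(x,y)\in[0,1]^m\times[0,1]^n=[0,1]^d$, define the shifted regrets
\[
  r_i(y)=\eps+\max_{a\in[m]}(Ay)_a-(Ay)_i,\qquad
  s_j(x)=\eps+\max_{b\in[n]}(B^\top x)_b-(B^\top x)_j .
\]
They are at least $\eps$, with equality exactly at best responses. Hence
\begin{equation}
\label{eq:map}
  F(x,y)=\Bigl(\frac{\eps}{r_1(y)},\dots,\frac{\eps}{r_m(y)},\
               \frac{\eps}{s_1(x)},\dots,\frac{\eps}{s_n(x)}\Bigr)
\end{equation}
is a continuous self-map of $[0,1]^d$. To a point $(x,y)$ we attach the
nonnegative vectors
\begin{equation}
\label{eq:uv}
  u=\binom{x}{s(x)}=G\binom{x}{\eps+\max_b(B^\top x)_b},\qquad
  v=\binom{r(y)}{y}=H\binom{y}{\eps+\max_a(Ay)_a}.
\end{equation}
The point is fixed by $F$ exactly when $u_kv_k=\eps$ for all $k\in[d]$. The next
lemma asks for less.

\begin{lemma}
\label{lem:gap}
Suppose that $(x,y)\in[0,1]^d$ satisfies
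\begin{equation}
\label{eq:central}
  \tfrac12\eps\le u_kv_k\le\tfrac32\eps\qquad\text{for all }k\in[d].
\end{equation}
Then a quasi-strict Nash equilibrium is obtained by sorting $u$, applying
Lemma~\ref{lem:round} once to $u$ and once to $v$, and normalizing.
\end{lemma}

\begin{proof}
By~\eqref{eq:central}, all coordinates of $u$ and $v$ are positive. Pick
$i_0\in BR_1(y)$ and $j_0\in BR_2(x)$. Then $v_{i_0}=\eps$, so
$u_{i_0}\ge\frac12$, whereas $u_{m+j_0}=\eps$. Therefore
\[
  u_{i_0}/u_{m+j_0}\ge\tfrac12(3K)^d>(3K)^{d-1}.
\]
Sort the coordinates of $u$ in increasing order. At most $d-1$ steps lead from
$u_{m+j_0}$ to $u_{i_0}$, so one of these steps multiplies the value by more
than $3K$. Let $S$ be the set of indices that come after this step. Then
$i_0\in S$ and $m+j_0\notin S$. For all $k\in S$ and $\ell\notin S$ we have
$u_k>3Ku_\ell$, and so by~\eqref{eq:central}
\[
  v_\ell\ge\frac{\eps}{2u_\ell}>\frac{3K\eps}{2u_k}\ge Kv_k .
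\]

By~\eqref{eq:uv}, we can thus apply Lemma~\ref{lem:round} to $G$, $u$ and $S$,
and also to $H$, $v$ and $[d]\setminus S$. This gives $(x',\beta)$ and
$(y',\alpha)$ such that
\[
  \binom{x'}{\beta\one-B^\top x'}\ge0\ \text{ has support }S,\qquad
  \binom{\alpha\one-Ay'}{y'}\ge0\ \text{ has support }[d]\setminus S.
\]
Let $I=S\cap[m]$ and $J=\{j\in[n]:m+j\notin S\}$. These sets are nonempty, as
they contain $i_0$ and $j_0$ respectively. The first $m$ coordinates say that
$\supp(x')=I$ and that $(Ay')_i\le\alpha$, with equality exactly for $i\in I$.
Since $I\ne\emptyset$, this means $BR_1(y')=I$. In the same way, the last $n$
coordinates say that $\supp(y')=J=BR_2(x')$. Dividing the nonzero vectors $x'$
and $y'$ by their coordinate sums gives a quasi-strict Nash equilibrium.
\end{proof}

\begin{theorem}[Norde]
For all $A,B\in\RR^{m\times n}$, the game $(A,B)$ has a quasi-strict Nash
equilibrium.
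\end{theorem}

\begin{proof}
By Brouwer's theorem $F$ has a fixed point. It satisfies~\eqref{eq:central}, so
Lemma~\ref{lem:gap} applies.
\end{proof}

\begin{example}
In the game of Example~\ref{ex:game}, the only fixed point of $F$ is
$x=y=(1,t)$, where $t>0$ solves $t(t+\eps)=\eps$. As $\eps\to0$ we have
$t\sim\sqrt\eps$, and the fixed point tends to an equilibrium that is not
quasi-strict. But $u=(1,t,\eps,\eps+t)$ has two large gaps. The upper one gives
$I=\{1\}$ and $J=\{1,2\}$, and the lower one gives $I=\{1,2\}$ and $J=\{1\}$.
These are the supports of the two families of quasi-strict equilibria.
\end{example}

\section{Complexity of computing quasi-strict equilibria}

To turn the existence proof into a reduction, we need an explicit value for $K$.

\begin{lemma}
\label{lem:cramer}
Let $G$ be an integer matrix with $d$ rows and entries in $[-W,W]$, where
$W\ge1$. Then $\kappa(G)\le d!\,W^d$.
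\end{lemma}

\begin{proof}
Let $G_{R,Q}$ be nonsingular of order $\rho\le d-1$. By Cramer's rule, each
entry of $G_{[d],Q}(G_{R,Q})^{-1}$ is a determinant of order $\rho$ with entries
in $[-W,W]$, divided by the nonzero integer $\det G_{R,Q}$. The absolute values
in a row therefore sum to at most $\rho\cdot\rho!\,W^\rho\le d!\,W^d$.
\end{proof}

\main*

\begin{proof}
A quasi-strict equilibrium is a Nash equilibrium, so hardness follows
from~\cite{CDT09}.

For membership, clear denominators, so that $A$ and $B$ have integer entries in
$[-W,W]$ for an integer $W\ge1$ of polynomial bit length. The entries of $G$ and
$H$ are then also integers in $[-W,W]$. By Lemma~\ref{lem:cramer} we may take
\[
  K=d!\,W^d,\qquad \eps=(3K)^{-d},\qquad \delta=\frac{\eps}{4dW}.
\]
These numbers have $O(d^2\log(dW))$ bits and are computable in polynomial time.

The map $F$ in~\eqref{eq:map} can be evaluated exactly in polynomial time at
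rational points. In the maximum norm, each $r_i$ and each $s_j$ is
$2dW$-Lipschitz, and $t\mapsto\eps/t$ is $(1/\eps)$-Lipschitz on
$[\eps,\infty)$. So $F$ is $(2dW/\eps)$-Lipschitz. By
Theorem~\ref{thm:brouwer}, finding a rational $(x,y)\in[0,1]^d$ with
$\|F(x,y)-(x,y)\|\le\delta$ is in $\PPAD$.

Let $(x,y)$ be any such point. Since $r_i(y)\le\eps+2nW\le2dW$, we have
\[
  |x_i\,r_i(y)-\eps|
  =r_i(y)\,\Bigl|x_i-\frac{\eps}{r_i(y)}\Bigr|
  \le 2dW\delta=\frac{\eps}{2}
  \qquad\text{for all }i\in[m],
\]
and likewise $|y_j\,s_j(x)-\eps|\le\eps/2$ for all $j\in[n]$.
Thus~\eqref{eq:central} holds, and Lemma~\ref{lem:gap} converts $(x,y)$ into an
exact quasi-strict Nash equilibrium. The conversion takes polynomial time and
has rational output: it sorts $d$ rational numbers, and in each of the two uses
of Lemma~\ref{lem:round} it finds $R$, $Q$ and $h$ by Gaussian elimination. This
reduces our problem to one in $\PPAD$.
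\end{proof}

\section*{AI methodology}
The argument and the text of this note were produced by an AI model, Claude. They
have not been refereed or formally verified.

\end{document}
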